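# Submodular Interval Scheduling via Nested Cutting Planes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the problem of choosing pairwise disjoint intervals so as to maximize a monotone submodular function. The best approximation ratio known for it has been $1/4$ since [Feldman, PhD Thesis'13], and the only known barrier is the generic $1-1/e$. We improve both bounds. We give a polynomial-time $(1-1/\sqrt3-\varepsilon)\approx 0.422$-approximation, and prove that a $(1/2+\varepsilon)$-approximation requires $\exp(n^{\Omega(1)})$ value queries. The lower bound holds for laminar intervals, for which we also give a $(1/2-\varepsilon)$-approximation. This settles the laminar case.

Our algorithms extend the *approximate-or-separate* method of [Buchbinder-Naor-Wajc'25] from one Wolsey inequality to a tree of nested ones. The main new ingredient is a system of clocks, one per tree node, under which the loss does not grow with the depth of the tree.

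## 1 Introduction

Independent set in interval graphs is a textbook problem. With a linear objective it is solved exactly by dynamic programming, and its natural LP is integral. Matroids are equally easy for linear objectives, and for them a monotone submodular objective costs exactly a factor of $1-1/e$ [NW78, CCPV11]. For intervals, the cost of submodularity has remained unknown.

> **The Submodular Interval Scheduling Problem:** The input is a collection $E$ of $n$ intervals on the line (repetitions allowed) and a value oracle for a monotone submodular function $f:2^E\to\mathbb R_+$. A set $S\subseteq E$ is *feasible* if its intervals are pairwise disjoint. The goal is to find a feasible set of maximum value, $OPT$. An instance is *laminar* if any two intervals are nested or disjoint.

Two examples illustrate the problem's scope.

**Throughput with submodular profits.** Each job has a list of intervals in which it may run, on one of several machines, and the profit is a monotone submodular function of the set of completed jobs. Placing the machines' timelines side by side gives an instance of our problem.

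**Selection from a hierarchy.** Given a taxonomy or a hierarchical clustering, we want a representative set of nodes, none an ancestor of another. Antichains in a forest are exactly the feasible sets of laminar instances.

Feldman [Fel13] obtained a $1/4$-approximation using the multilinear relaxation and contention resolution. Chekuri and Quanrud [CQ23] matched this ratio deterministically, for all chordal graphs. To our knowledge nothing better was known, even for laminar instances. On the negative side, $k$ disjoint slots simulate a cardinality constraint, which rules out ratios above $1-1/e$ [NW78]. We therefore ask: *can $1/4$ be beaten, and are intervals as easy as matroids?*

### 1.1 Our Main Results

The answer to the first question is yes.

**Theorem 1.1.** *For every fixed $\varepsilon>0$, submodular interval scheduling has a randomized polynomial-time $(1-1/\sqrt3-\varepsilon)$-approximation algorithm.*

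**Theorem 1.2.** *Laminar instances have a randomized $(1/2-\varepsilon)$-approximation algorithm whose running time is polynomial in the input size and $1/\varepsilon$.*

All guarantees are in expectation. The answer to the second question is no, and Theorem 1.2 is optimal.

**Theorem 1.3.** *For every $\varepsilon>0$ there is a $c>0$ such that any randomized $(1/2+\varepsilon)$-approximation algorithm needs $\exp(\Omega(n^c))$ value queries, even on laminar instances.*

Thus the threshold for laminar instances is exactly $1/2$. For general intervals we do not determine the threshold. We narrow its range from $[0.25,\,0.633]$ to $[0.422,\,0.5]$.

### 1.2 Technical Overview

We build on the approximate-or-separate method of Buchbinder, Naor and Wajc [BNW25]. They run a cutting plane method against the inequalities of Wolsey [Wol82],
$$f(O)\le f(T)+\sum_{I\in O}f(I\mid T),$$
although exact separation is intractable. Given a fractional point, they grow $T$ using exponential clocks and stop at a random time. A differential inequality shows that either $T$ is likely to give a violated cut, or independent rounding of the point already has high value.

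**Nested cuts.** For intervals, these cuts miss a basic correlation. Suppose a long interval has fractional value $0.99$, and beneath it lie a hundred disjoint short intervals of fractional value $0.01$, all substitutes for each other. Wolsey's inequalities credit the short intervals in full, although their space is free only $1\%$ of the time. We therefore let $T$ grow as we descend the containment tree. The growth at a node is charged only to solutions that use the node's subtree.

**Nested clocks.** We round top-down, skipping each interval with constant probability to leave room beneath it. Applying the single-level argument at every level would lose more with each level. Instead, we prove the *differential* inequality by induction on the tree, and integrate once, at the root. In the laminar case each subtree is hidden until a clock rings, and runs on its own time scale. With horizon $\ln 2$, the parent's and the child's clocks finish together, giving $1-e^{-\ln2}=1/2$.

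**General intervals.** At each query point, we stretch the time axis and apply a shifted multi-level grid. This gives a tree in which each node selects a constant number of intervals. The tree depends on the query point, which is harmless because its cuts are valid for all feasible sets.

**The lower bound.** We build a tree in which selecting a node gains value at the same rate at which it forfeits the value below. An algorithm that cannot find a planted antichain then collects about half of the total.

### 1.3 Further Related Work

The method of [BNW25] strengthens that of Gupta and Levin [GL20], and uses clocks from Vondrák's thesis [Von07]. It is a form of round-or-cut [CFLP00]. The work closest to ours in technique is by Rohwedder and Zenklusen [RZ26], who recursively sample linear upper bounds on a submodular function for submodular orienteering. Their loss is linear in the recursion depth, as in the top-down rounding of [GKR00].

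For throughput with additive job profits, [BGNS01, BD00] give a $1/2$-approximation. For unit profits, [COR06] obtain $1-1/e-\varepsilon$ using blocks with constant-size configurations, an idea we also use. Section 5 further relies on shifted grids [HM85, EJS05] and the variables of Sherali and Adams [SA90]. Our lower bound applies Vondrák's smoothing technique [Von13] at every node of a tree.

## 2 Main Technical Background

We write $f(A\mid B)\triangleq f(A\cup B)-f(B)$. For monotone submodular $f$, this quantity is non-negative, subadditive in $A$, and non-increasing in $B$.

**Fact 2.1.** *If a random set $S$ contains each element of $O$ with probability at least $p$, then $\mathbb E[f(O\cap S)]\ge p\,f(O)$.*

*Proof.* Order $O$, and let $O_{<I}$ be the set of elements preceding $I$. Take expectations in $f(O\cap S)\ge f(\emptyset)+\sum_{I\in O\cap S}f(I\mid O_{<I})$. ∎

We use the ellipsoid method in the following form. It is [GLS88, Theorem 6.4.1], applied to a polyhedron consisting of one point.

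**Theorem 2.2.** *Let $\mathbf y^\circ\in\{0,1\}^d$ be unknown. Suppose each query $\mathbf y\neq\mathbf y^\circ$ is answered by a linear inequality of bit length at most $B$, which $\mathbf y^\circ$ satisfies and $\mathbf y$ violates. There is a deterministic algorithm, running in time $\mathrm{poly}(d,B)$, that queries $\mathbf y^\circ$ within $\Gamma=\mathrm{poly}(d,B)$ queries.*

Values of $f$ are assumed to have polynomial bit length. We describe our samplers using real probabilities. Computing these to polynomially many bits changes expectations negligibly, and affects neither feasibility nor the validity of cuts.

## 3 Nested Approximate-or-Separate

We develop the method for an abstract tree of choices, and apply it to intervals in Sections 4 and 5.

**Definition 3.1.** A *menu tree* is a rooted tree whose nodes $b$ own disjoint sets $U_b\subseteq E$. Each node has a *menu* $\mathcal C_b\subseteq 2^{U_b}$ containing $\emptyset$. Each $C\in\mathcal C_b$ *spares* a set $A(C)$ of children of $b$, and $\emptyset$ spares them all. We require that choosing from the root's menu, and recursing on the spared children, always yields a feasible set.

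Let $E_b$ be the set of intervals owned in the subtree of $b$. A *policy* gives a distribution $\pi_b$ on each menu. For a child $c$ of $b$, put
$$r_c\triangleq\Pr_{C\sim\pi_b}[c\in A(C)],\qquad \sigma_c\triangleq r_c\,\sigma_b,\qquad \sigma_{\rm root}\triangleq1 .$$
Write $p(b)$ for the parent of $b$, with $p({\rm root})=0$. A *nested family* $T$ consists of a set $T_0\subseteq E$ and sets $T_b\subseteq E$ with $T_{p(b)}\subseteq T_b$.

**Lemma 3.2.** *For every nested family $T$ and every $O\subseteq E_{\rm root}$,*
$$f(O)\le f(T_0)+\sum_b\Big(\mathbb 1[O\cap E_b\ne\emptyset]\,f(T_b\mid T_{p(b)})+f(O\cap U_b\mid T_b)\Big).$$

*Proof.* By monotonicity and subadditivity, $f(O\cap E_b\mid T_{p(b)})$ is at most the summand of $b$ plus $\sum_c f(O\cap E_c\mid T_b)$, where $c$ ranges over the children of $b$. Apply this recursively to $f(O)\le f(T_0)+f(O\mid T_0)$. ∎

The fractional counterpart of this bound is
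$$\mathrm{val}(T)\triangleq f(T_0)+\sum_b\sigma_b\Big(f(T_b\mid T_{p(b)})+\sum_C\pi_b(C)f(C\mid T_b)\Big).$$
Call a node *simple* if it owns nothing, or if it owns one interval and has one child, which that interval does not spare. The next proposition says that either rounding gives high value or a random nested cut has low value.

> **Proposition 3.3 (Nested approximate-or-separate).** *Given a menu tree and a policy, one can sample in polynomial time a feasible set $R$ and a nested family $T$ such that*
> $$\mathbb E[f(R)]\ge\alpha\cdot\mathbb E[\mathrm{val}(T)].$$
> *Here $\alpha=1-1/\sqrt3$ in general, and $\alpha=1/2$ if all nodes are simple.*

### 3.1 From Local Clocks to a Global Cut

We first isolate what is needed of a single node. At local time $s$, the node shows a set $P$ of its own intervals and a set $Q$ of its children. A cut that enters the node enlarges these to $P^+$ and $Q^+$.

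**Definition 3.4.** A *$\kappa$-clock* for node $b$ consists of:

- for each $s\in[0,\kappa]$, a joint distribution of sets $P\subseteq P^+\subseteq U_b$ and sets of children $Q\subseteq Q^+$, where the law of $(P,Q)$ is continuously differentiable in $s$;
- for each child $c$, a continuously differentiable map $\tau_c:[0,\kappa]\to[0,\kappa]$ with $\tau_c(\kappa)=\kappa$;
- a distribution $\hat\pi_b$ on $\mathcal C_b$.

Given fixed sets $X_c\subseteq E_c$, write $X_Q\triangleq\bigcup_{c\in Q}X_c$, $X\triangleq P\cup X_Q$ and $Y\triangleq P^+\cup X_{Q^+}$. The following must hold for all such sets, all $s$, and all monotone submodular $g$.

**(C1) (Growth)**
$$\frac{d}{ds}\mathbb E[g(X)]\ge\mathbb E\Big[g(Y\mid X)+\sum_C\pi_b(C)g(C\mid Y)+\sum_c r_c\,g(X_c\mid Y)\Big].$$

**(C2) (Speed)** For every child $c$ and every non-negative, non-increasing set function $\Phi$,
$$\tau_c'(s)\,\mathbb E\big[\mathbb 1[c\in Q]\,\Phi(X\setminus E_c)\big]\ge r_c\,\mathbb E[\Phi(Y\setminus E_c)].$$

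**(C3) (Rounding)** At $s=\kappa$, we have $\mathbb E[g(X)]\le\mathbb E_{C\sim\hat\pi_b}[g(C\cup X_{A(C)})]$.

**Lemma 3.5.** *If every node has an efficiently samplable $\kappa$-clock, then Proposition 3.3 holds with $\alpha=1-e^{-\kappa}$.*

*Proof.* The set $R$ is obtained by choosing top-down according to the distributions $\hat\pi_b$, independently. It is feasible by Definition 3.1.

**Sampling the cut.** Draw $t\in[0,\kappa]$ with density $e^t/(e^\kappa-1)$. Set $s_{\rm root}=t$ and $s_c=\tau_c(s_{p(c)})$. Each node independently draws $(P_b,Q_b,P_b^+,Q_b^+)$ at time $s_b$. Define, bottom-up,
$$X_b\triangleq P_b\cup X_{Q_b},\qquad Y_b\triangleq P_b^+\cup X_{Q_b^+}.$$
Let $T_0\triangleq X_{\rm root}$ and $T_b\triangleq T_{p(b)}\cup Y_b$.

For $Z\subseteq E\setminus E_b$, define recursively
$$\Lambda_b(Z)\triangleq f(Y_b\mid Z\cup X_b)+\sum_C\pi_b(C)f(C\mid Z\cup Y_b)+\sum_c r_c\Big(f(X_c\mid Z\cup Y_b)+\Lambda_c\big(Z\cup(Y_b\setminus E_c)\big)\Big).$$
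The random function $\Lambda_b$ is non-negative and non-increasing. It depends only on the draws in the subtree of $b$.

The set $T_{p(b)}\cap E_b$ is either $\emptyset$ or $X_b$. Hence, for $Z_b\triangleq T_{p(b)}\setminus E_b$ and a child $c$ of $b$, we have $T_b=Z_b\cup Y_b$, $Z_c=Z_b\cup(Y_b\setminus E_c)$, and
$$f(T_c\mid T_b)=f(X_c\mid T_b)+f(Y_c\mid Z_c\cup X_c).$$
Unrolling the recursion therefore gives
$$\mathrm{val}(T)=f(X_{\rm root})+\Lambda_{\rm root}(\emptyset).\tag{1}$$

**The differential inequality.** Let $\phi_b(s;Z)\triangleq\mathbb E[f(Z\cup X_b)]$ when $s_b=s$. We claim that, when $s_b=s$,
$$\phi_b'(s;Z)\ge\mathbb E[\Lambda_b(Z)].\tag{2}$$
We use induction from the leaves. The draw at $b$ and the sets $X_c$ are independent, so the product rule gives
$$\phi_b'(s;Z)=D+\sum_c\tau_c'(s)\,\mathbb E\Big[\mathbb 1[c\in Q_b]\;\phi_c'\big(\tau_c(s);Z\cup(X_b\setminus E_c)\big)\Big].$$
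Here $D$ is the expected derivative with the sets $X_c$ held fixed. By (C1) for $g=f(Z\cup\cdot)$, $D$ is at least the expected sum of all terms of $\Lambda_b(Z)$ other than the terms $r_c\Lambda_c(\cdot)$.

For a child $c$, let $\Phi(S)\triangleq\mathbb E[\Lambda_c(Z\cup S)]$, with the expectation over the subtree of $c$ only. By induction, the summand of $c$ is at least $\tau_c'(s)\,\mathbb E[\mathbb 1[c\in Q_b]\Phi(X_b\setminus E_c)]$. (Taking $\Phi\equiv1$ in (C2) shows that $\tau_c'(s)\ge0$ whenever $\Pr[c\in Q_b]>0$.) By (C2), applied conditionally on the other children's sets, this is at least $r_c\,\mathbb E[\Lambda_c(Z\cup(Y_b\setminus E_c))]$. This proves (2).

**Integrating.** Write $\phi(t)\triangleq\phi_{\rm root}(t;\emptyset)$. By (1), (2) and $\phi(0)\ge0$,
$$\mathbb E[\mathrm{val}(T)]\le\int_0^\kappa\frac{e^t\,(\phi(t)+\phi'(t))}{e^\kappa-1}\,dt\le\frac{\phi(\kappa)}{1-e^{-\kappa}}.$$

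It remains to show that $\phi(\kappa)\le\mathbb E[f(R)]$. When $t=\kappa$, all local times equal $\kappa$. Let $R_b$ be the rounding started at $b$. Then $\mathbb E[g(X_b)]\le\mathbb E[g(R_b)]$ for every monotone submodular $g$, by induction: apply (C3), and then replace the independent sets $X_c$ by $R_c$ one at a time. ∎

### 3.2 Constructing the Clocks

The next two lemmas, together with Lemma 3.5, prove Proposition 3.3.

**Lemma 3.6.** *Every simple node has a $(\ln 2)$-clock.*

*Proof.* If $b$ owns nothing, take $P=P^+=\emptyset$, let $Q=Q^+$ contain all children, and take $\tau_c(s)=s$. All three properties hold with equality.

Suppose $b$ owns $I$ and has child $c$. Let $r=r_c$ and $m=1-r=\pi_b(\{I\})$. Let $P=P^+$ contain $I$ with probability $1-e^{-ms}$. Independently, let $Q=Q^+$ contain $c$ with probability $\theta(s)$, where
$$\theta(s)\triangleq1-(2-2^r)e^{-rs},\qquad\tau_c(s)\triangleq\ln\frac{e^{rs}-2+2^r}{2^r-1}.$$
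If $r=0$, then $\theta\equiv0$ and we take $\tau_c(s)=s$ instead. Direct computation gives
$$\theta'=r(1-\theta),\qquad\theta\,\tau_c'=r,\qquad\tau_c(0)=0,\qquad\tau_c(\ln2)=\ln2.$$

Here $Y=X$, and $\frac d{ds}\mathbb E[g(X)]=\mathbb E[m\,g(I\mid X)+r\,g(X_c\mid X)]$, which is (C1). Property (C2) follows from $\theta\tau_c'=r$ and the independence of $P$ and $Q$.

For (C3), let $\hat\pi_b(\{I\})=1-2^{-m}$. We have $\theta(\ln2)=2-2^m\le2^{-m}$. So at $s=\ln2$, subadditivity gives
$$\mathbb E[g(X)]\le g(\emptyset)+(1-2^{-m})\,g(I\mid\emptyset)+2^{-m}g(X_c\mid\emptyset)=(1-2^{-m})\,g(\{I\})+2^{-m}g(X_c).\qquad∎$$

At a general node, different menu items spare different children. Conditioning on a child being spared then biases the item shown by its parent. To offset this bias, the cut sometimes reveals a second item.

**Lemma 3.7.** *Every node has a $\kappa$-clock for $\kappa=\frac12\ln3$.*

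*Proof.* Take $\tau_c(s)=s$, and let $Q^+$ contain all children. Draw $C,C'\sim\pi_b$ and one row of the following table, all independently.

| probability | $P$ | $Q$ | $P^+$ |
|---|---|---|---|
| $1-e^{-s}$ | $\emptyset$ | all children | $\emptyset$ |
| $e^{-s}-\sinh s$ | $\emptyset$ | $A(C)$ | $\emptyset$ |
| $1-e^{-s}$ | $C$ | $A(C)$ | $C$ |
| $\cosh s-1$ | $C$ | $A(C)$ | $C\cup C'$ |

The last two rows have total probability $\sinh s$. The second probability is non-negative on $[0,\kappa]$ and vanishes at $\kappa$. Thus (C3) holds with equality if $\hat\pi_b$ follows $\pi_b$ with probability $1/\sqrt3$ and picks $\emptyset$ otherwise.

**Growth.** Let $X_*\triangleq\bigcup_cX_c$, and put $a\triangleq\mathbb E[g(X_*\mid X_{A(C)})]$ and $u\triangleq\mathbb E[g(C\mid X_{A(C)})]$. Then $\mathbb E[g(X)]=g(X_*)-ae^{-s}+u\sinh s$, whose derivative is $ae^{-s}+u\cosh s$.

By submodularity, $\mathbb E[g(Y\mid X)]\le ae^{-s}+u(\cosh s-1)$. Since $Y\supseteq X_*$, the second term on the right of (C1) is at most $u$, and the third is zero. This proves (C1).

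**Speed.** Fix a child $c$ and let $r=r_c$. Define $\Psi(P)\triangleq\Phi(P\cup(X_*\setminus E_c))$, $\Psi_0\triangleq\Psi(\emptyset)$, and
$$\gamma\triangleq\mathbb E\big[\mathbb 1[c\in A(C)]\,(\Psi_0-\Psi(C))\big]\in[0,r\Psi_0].$$
As $\Phi$ is non-increasing, the left side of (C2) is at least
$$\mathbb E\big[\mathbb 1[c\in Q]\Psi(P)\big]=(1-e^{-s}+re^{-s})\Psi_0-\gamma\sinh s.$$

For the right side, note that $\mathbb E[\Psi(C)]\le\Psi_0-\gamma$. Bound $\Psi(C\cup C')$ by $\Psi(C)$ when $c\in A(C)$, and by $\Psi(C')$ otherwise. This gives $\mathbb E[\Psi(C\cup C')]\le\Psi_0-\gamma-(1-r)\gamma$. Hence
$$\mathbb E[\Phi(Y\setminus E_c)]=\mathbb E[\Psi(P^+)]\le\Psi_0-\gamma\sinh s-(1-r)\gamma(\cosh s-1).$$

The left side of (C2) minus its right side is therefore at least
$$(1-r)\Big[(1-e^{-s})\Psi_0-\gamma\big(\sinh s-r(\cosh s-1)\big)\Big].$$
For $s\le\ln3$ we have $\sinh s\ge2(\cosh s-1)$. So $r(\sinh s-r(\cosh s-1))$ is non-decreasing in $r\in[0,1]$, and it equals $1-e^{-s}$ at $r=1$. Since $\gamma\le r\Psi_0$, the bracket is non-negative. ∎

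### 3.3 The Meta-Algorithm

We encode each feasible set $O$ by a vector $\mathbf y^O\in\{0,1\}^d$. Fix $\delta\in(0,1/10)$.

**Definition 3.8.** A *linearization* at $\mathbf y\in\mathbb Q^d$ is a list of $\ell$ menu trees with policies, where tree $i$ owns the set $E^i\subseteq E$. For each tree $i$ and nested family $T$, it provides an efficiently computable affine function $L^i_T$, of bit length polynomial in the input size. We require:

- **(L1) (Coverage)** Each interval belongs to at least $(1-3\delta)\ell$ of the sets $E^i$.
- **(L2) (Validity)** $L^i_T(\mathbf y^O)\ge f(O\cap E^i)$ for every feasible $O$.
- **(L3) (Tightness)** $0\le L^i_T(\mathbf y)\le\mathrm{val}(T)/(1-\delta)$.

A *linearization oracle*, given $\mathbf y$, returns either a linearization at $\mathbf y$, or an inequality of polynomial bit length that $\mathbf y$ violates and every $\mathbf y^O$ satisfies.

> **Algorithm 1: Nested Approximate-or-Separate $(V)$**
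>
> For each of the at most $\Gamma$ queries $\mathbf y$ of the cutting plane method:
>
> 1. Call the linearization oracle. If it returns an inequality, answer the query with it.
> 2. Otherwise, repeat $\lceil\delta^{-1}\ln(\Gamma/\delta)\rceil$ times: sample $T^i$ for each tree by Proposition 3.3, and set $L=\frac1\ell\sum_iL^i_{T^i}$. If $L(\mathbf y)<(1-3\delta)V$, answer the query with $L(\cdot)\ge(1-3\delta)V$.
> 3. If the query is still unanswered, **return** the rounding $R$ of a uniformly random tree.
>
> **Return** $\emptyset$.

**Theorem 3.9.** *A polynomial-time linearization oracle yields a polynomial-time $(\alpha-7\delta)$-approximation, with $\alpha$ as in Proposition 3.3.*

*Proof.* Since $OPT$ lies between $\max_If(\{I\})$ and $n$ times this value, we may try $O(\delta^{-1}\log n)$ values of $V$ and keep the best output. Consider a run with $(1-\delta)OPT\le V\le OPT$ and $V>0$, and let $O$ be optimal.

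By (L1), (L2) and Fact 2.1, every answer is satisfied by $\mathbf y^O$. In particular, the query $\mathbf y^O$ cannot be answered. By Theorem 2.2, the run returns in Step 3.

Call a query reaching Step 2 *bad* if $\mathbb E[L(\mathbf y)]\le(1-\delta)(1-3\delta)V$. By Markov's inequality, each repetition answers a bad query with probability at least $\delta$. By a union bound, the run returns at a bad query with probability at most $\delta$. At any other query, Proposition 3.3 and (L3) give
$$\mathbb E[f(R)]\ge\alpha(1-\delta)\,\mathbb E[L(\mathbf y)]\ge\alpha(1-\delta)^2(1-3\delta)V.$$
The expected value of the output is thus at least $\alpha(1-\delta)^4(1-3\delta)OPT\ge(\alpha-7\delta)OPT$. ∎

## 4 Laminar Intervals

*Proof of Theorem 1.2.* Arrange the intervals in a forest by containment, placing equal intervals on a path. Write $J\succ I$ if $J$ is a proper ancestor of $I$. Encode feasible sets by their indicator vectors. Given $\mathbf x$, the oracle checks that $x_I\ge0$ and $\sum_{J\succeq I}x_J\le1$ for all $I$, and returns any violated inequality.

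Otherwise it returns a single menu tree. For each $I$, a node $b_I$ owns $I$ and has one child $b_I'$, which owns nothing and is not spared by $I$. The children of $b_I'$ are the nodes $b_J$ for the children $J$ of $I$. An empty root joins the trees. All nodes are simple.

Define the affine functions
$$q_{\rm root}=1,\qquad q_{b_I}(\mathbf x)=1-\sum_{J\succ I}x_J,\qquad q_{b_I'}(\mathbf x)=1-\sum_{J\succeq I}x_J.$$
The policy is $\pi_{b_I}(\{I\})=x_I/q_{b_I}(\mathbf x)$, with $0/0=0$, so that $\sigma_b=q_b(\mathbf x)$. Let
$$L_T(\mathbf x)\triangleq f(T_0)+\sum_bq_b(\mathbf x)f(T_b\mid T_{p(b)})+\sum_Ix_If(I\mid T_{b_I}).$$

Property (L1) is trivial. Property (L3) holds since $L_T(\mathbf x)=\mathrm{val}(T)$. For feasible $O$ we have $q_b(\mathbb 1_O)\ge\mathbb 1[O\cap E_b\ne\emptyset]$, so Lemma 3.2 gives (L2). Now apply Theorem 3.9 with $\alpha=1/2$ and $\delta=\varepsilon/7$. ∎

## 5 General Intervals

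We assume, without changing the feasible sets, that the intervals are closed and their $2n$ endpoints are distinct. For $\mathbf x\in\mathbb R_+^E$, write $x(S)=\sum_{I\in S}x_I$. The *load* of a point is the $x$-mass of the intervals containing it.

A *cell tree* gives each node $b$ a non-empty window $W_b$ on the line. The windows of its children are disjoint subsets of $W_b$, and the intervals of $U_b$ lie inside $W_b$. It becomes a menu tree if $\mathcal C_b$ consists of all feasible subsets of $U_b$, and $C$ spares the children whose windows it does not meet.

Such a tree wastes space when an interval meets a child's window without covering it. For a node $b$ with root path $b_0,\dots,b_k=b$, we measure this waste by the *overhang*
$$e_b\triangleq\sum_{i<k}x\big(\{I\in U_{b_i}: I\text{ meets but does not contain }W_{b_{i+1}}\}\big).$$

**Lemma 5.1.** *Let $M=\lceil10/\delta^2\rceil$ and $K=M^M$. Let $\mathbf x\ge0$ have all loads at most $1$, and let $u_I>0$ be weights summing to $1$. In expected polynomial time one can find an order-preserving placement of the endpoints and a cell tree such that:*

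1. *all menu items have size at most $K$;*
2. *all nodes have $e_b\le\delta$;*
3. *the intervals owned by no node have total weight at most $\delta$.*

*Proof.* Place the endpoints in order in $[0,1]$, following each endpoint of $I$ by a gap of length $u_I/2$. Every interval contains the gap after its left endpoint. Hence the intervals inside a window of length $\lambda$ have total weight at most $2\lambda$. Also, $\sum_Ix_I|I|\le1$, since this sum is the integral of the load.

**Levels.** For an offset $o\in\{0,\dots,M-1\}$ and $k\ge-1$, let $\lambda_k\triangleq M^{-o-kM}$. Say that $I$ has *level* $k$ if $M\lambda_{k+1}<|I|\le\lambda_k/M$. If $M^{-j-1}<|I|\le M^{-j}$, then $I$ has a level unless $j\equiv o$ or $j\equiv o-1\pmod M$. Choose $o$ so that the intervals without a level have weight at most $2/M$, and discard them.

**Cells.** Let $k^*$ be the largest level in use. Draw $\zeta$ uniformly from the multiples of $\lambda_{k^*+1}$ in $[0,\lambda_{-1})$. The grid $\zeta+\lambda_k\mathbb Z$ cuts the line into half-open *level-$k$ cells*, and these partitions are nested. Discard every interval containing a grid point of its own level. For a level-$k$ interval this has probability at most $(|I|+\lambda_{k^*+1})/\lambda_k\le2/M$. Redraw $\zeta$ until the weight so discarded is at most $4/M$. Each draw succeeds with probability at least $1/2$.

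The tree has a root with window $\mathbb R$, and a node for each level-$k$ cell that contains a remaining interval of level at least $k$. This node owns the remaining level-$k$ intervals in its cell. At most $\lambda_k/\lambda_{k+1}=K$ of them can be pairwise disjoint.

**Overhang.** A level-$k$ interval $I$ partially meets at most two level-$(k+1)$ cells. The intervals inside these cells have weight at most $4\lambda_{k+1}\le4|I|/M$. Writing $b(J)$ for the owner of $J$, we obtain
$$\sum_Ju_J\,e_{b(J)}\le\frac4M\sum_Ix_I|I|\le\frac4M.$$
The nodes with $e_b>\delta$ form entire subtrees, and they own weight at most $4/(M\delta)$. Delete them. The total discarded weight is at most $6/M+4/(M\delta)\le\delta$. ∎

*Proof of Theorem 1.1.* We use a variable $y_S$ for each feasible $S$ with $1\le|S|\le K$. Set $y^O_S=\mathbb 1[S\subseteq O]$, and write $x_I\triangleq y_{\{I\}}$. Given $\mathbf y$, the oracle first checks that $\mathbf x\ge0$ and that all loads are at most $1$. It returns any violated inequality.

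**The trees.** Apply Lemma 5.1 $\ell=\lceil\delta^{-1}\log_2n\rceil$ times. In each round take $u_I$ proportional to $2^{d_I}$, where $d_I$ counts the earlier trees that omit $I$. The sum $\sum_I2^{d_I}$ grows by a factor of at most $1+\delta$ per round. So at the end, $d_I\le\log_2n+\ell\log_2(1+\delta)\le3\delta\ell$, which is (L1).

**The cuts.** Fix one of the trees. For a node $b$ with root path $b_0,\dots,b_k=b$ and a non-empty $C\in\mathcal C_b$, define
$$\mu_{b,C}(\mathbf y)\triangleq\sum_{S\in\mathcal C_b:\,S\supseteq C}(-1)^{|S\setminus C|}y_S,\qquad q_b(\mathbf y)\triangleq1-\sum_{i<k}x\big(\{I\in U_{b_i}:I\supseteq W_{b_{i+1}}\}\big).$$
By inclusion-exclusion, $\mu_{b,C}(\mathbf y^O)=\mathbb 1[O\cap U_b=C]$, and $\sum_{C\ni I}\mu_{b,C}(\mathbf y)=x_I$ for every $\mathbf y$ and $I\in U_b$. All intervals counted in $q_b$ contain $W_b$, so $q_b(\mathbf y^O)\ge\mathbb 1[O\cap E_b\ne\emptyset]$. Hence every $\mathbf y^O$ satisfies
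$$\mu_{b,C}(\mathbf y)\ge0,\qquad\sum_{C\ne\emptyset}\mu_{b,C}(\mathbf y)\le q_b(\mathbf y).\tag{3}$$
If the query violates (3), the oracle returns the violated inequality. Otherwise it sets
$$L_T(\mathbf y)\triangleq f(T_0)+\sum_b\Big(q_b(\mathbf y)f(T_b\mid T_{p(b)})+\sum_{C\ne\emptyset}\mu_{b,C}(\mathbf y)f(C\mid T_b)\Big).$$
Lemma 3.2, applied to $O\cap E_{\rm root}$, gives (L2).

**The policy.** Going top-down, set $\pi_b(C)\triangleq(1-\delta)\mu_{b,C}(\mathbf y)/\sigma_b$ for $C\ne\emptyset$, and give the remaining probability to $\emptyset$. For a child $c$ of $b$, a union bound gives
$$\sigma_c\ge\sigma_b-(1-\delta)\,x(\{I\in U_b:I\text{ meets }W_c\}).$$
Summing along the root path and using $e_b\le\delta$,
$$\sigma_b\ge1-(1-\delta)\big(1-q_b(\mathbf y)+e_b\big)\ge(1-\delta)\,q_b(\mathbf y)+\delta^2 .$$
Together with (3), this shows inductively that $\sigma_b>0$ and that $\pi_b$ is a distribution. Comparing $L_T(\mathbf y)$ with $\mathrm{val}(T)$ term by term then gives (L3).

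Theorem 3.9 with $\delta=\varepsilon/8$ completes the proof. The dimension and the menus have size $n^{O(K)}$, which is polynomial for fixed $\varepsilon$. Aborting after polynomially many redraws in Lemma 5.1 makes the running time worst-case polynomial, at an exponentially small loss. ∎

## 6 The Query Lower Bound

We now prove Theorem 1.3. Notation in this section is independent of Sections 3 to 5. Fix $\varepsilon\in(0,1/10)$, and set
$$N=\lceil1/\varepsilon\rceil,\qquad\rho=N^{-2},\qquad\Delta=1-(1-\rho)^N\le1/N,\qquad\nu=\Delta/\rho.$$
Since $\nu=\sum_{i<N}(1-\rho)^i$, we have $N-1\le\nu\le N$. Choose an integer $k$ with $(1-\Delta)^k\le\varepsilon$, and let $h=kN$ and $\eta=\varepsilon/k$.

### 6.1 A Gadget with a Hidden Optimum

For $(y,z,A,B)\in[0,1]^4$, let $\bar z\triangleq\rho y+(1-\rho)z$, $\bar A\triangleq(1-\Delta)A+\Delta B$, and $d\triangleq(y-z)^2+(A-B)^2$. Define
$$F\triangleq1-\Delta(1-y)(1-z)^{\nu-1}(1-B)-(1-\Delta)(1-z)^\nu(1-A),\qquad G\triangleq1-(1-\bar z)^\nu(1-\bar A).$$
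Call a $C^2$ function on the cube *diminishing* if its first partial derivatives are non-negative and all its second partial derivatives are non-positive. Both $F$ and $G$ are diminishing, with values in $[0,1]$. The next lemma is an instance of the smoothing in [Von13], which we prove for completeness.

**Lemma 6.1.** *There exist $\beta>0$, a diminishing function $\hat F:[0,1]^4\to[0,1]$, and a function $\hat G(\bar z,\bar A)\le G+\eta$ with values in $[0,1]$, such that $\hat F=\hat G$ when $d\le\beta$, and $\hat F\ge F-\eta$ when $d\ge1$.*

*Proof.* Where $d=0$, we have $F=G$. Using $\Delta=\nu\rho$, both functions have gradient
$$\Big(\Delta(1-z)^{\nu-1}(1-A),\ \ (\nu-\Delta)(1-z)^{\nu-1}(1-A),\ \ (1-\Delta)(1-z)^\nu,\ \ \Delta(1-z)^\nu\Big)$$
at such points. Every point is within distance $\sqrt d$ of $(\bar z,\bar z,\bar A,\bar A)$. By Taylor's theorem, $H\triangleq F-G$ satisfies $|H|=O(d)$ and $|\partial_iH|=O(\sqrt d)$, with constants depending on $\varepsilon$.

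Let $\chi_0$ be a smooth non-decreasing function that is $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$. For $\lambda\in(0,1)$, put $\chi(d)\triangleq\chi_0(1+\lambda\ln d)$. Then $\chi=0$ for $d\le\beta\triangleq e^{-1/\lambda}$, and $\chi=1$ for $d\ge1$. Moreover, $|\chi'|=O(\lambda/d)$ and $|\chi''|=O(\lambda/d^2)$.

Since $|\partial_id|\le2\sqrt d$ and $|\partial_{ij}d|\le2$, every first or second partial derivative $\partial$ satisfies
$$\partial(G+\chi H)=(1-\chi)\,\partial G+\chi\,\partial F+O(\lambda).$$
The function $J\triangleq1-e^{-\bar z-\bar A}$ has strictly positive first partials and strictly negative second partials throughout the cube. So for small enough $\lambda$ we may take $\hat F\triangleq(1-\eta)(G+\chi H)+\eta J$ and $\hat G\triangleq(1-\eta)G+\eta J$. ∎

### 6.2 The Instance

Take a complete $D$-ary tree of depth $h$, where $D$ is a large multiple of $N^2$. The ground set consists of its $n\le2D^h$ non-root nodes, represented by laminar intervals. The feasible sets are the antichains. Each internal node independently *marks* a uniformly random set of $\rho D$ of its children.

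For an internal node $v$, define $f_v(S)\triangleq\hat F(y,z,A,B)$, with the following arguments.

- $y$ and $z$ are the fractions of the marked and the unmarked children of $v$ that lie in $S$.
- If $v$ has depth at least $h-N$, then $A=B=0$.
- Otherwise, consider the descendants $w$ exactly $N$ levels below $v$. A fraction $1-\Delta$ of them are reached from $v$ by stepping only on unmarked nodes. Let $A$ be the average of $f_w(S)$ over these, and $B$ the average over the others.

Let $f$ be the average, over $j\in\{0,\dots,N-1\}$, of the average of $f_v$ over the nodes of depth $j$. Define $g_v$ and $g$ in the same way, using $\hat G$ in place of $\hat F$. The function $g$ does not depend on the marks.

Both $f$ and $g$ are monotone submodular. Indeed, suppose the arguments of $\hat F$ are monotone submodular. Adding an element to sets $S\subseteq S'$ moves the argument vectors $\mathbf u\le\mathbf u'$ by $\mathbf a\ge\mathbf a'\ge0$, respectively, and
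$$\hat F(\mathbf u+\mathbf a)-\hat F(\mathbf u)\ge\hat F(\mathbf u+\mathbf a')-\hat F(\mathbf u)\ge\hat F(\mathbf u'+\mathbf a')-\hat F(\mathbf u')\ge0.$$
The same argument applies to $\hat G$, which is also diminishing.

**Lemma 6.2.** *Some antichain $O$ has $f(O)\ge1-3\varepsilon$.*

*Proof.* Let $O$ consist of the marked nodes with no marked proper ancestor. Call $v$ *clean* if neither $v$ nor any of its ancestors is marked. At a clean node, $y=1$ and $z=0$, so
$$f_v(O)\ge F(1,0,A,B)-\eta=\Delta+(1-\Delta)A-\eta.$$
Here $A$ is an average over clean nodes. Iterating $k$ times, clean nodes of depth less than $N$ have $f_v(O)\ge1-(1-\Delta)^k-k\eta\ge1-2\varepsilon$. At each such depth, at least a $1-\Delta\ge1-\varepsilon$ fraction of the nodes are clean. ∎

**Lemma 6.3.** *Every antichain $S$ has $g(S)\le1/2+2\varepsilon$.*

*Proof.* Let $z_v$ be the fraction of all children of $v$ that lie in $S$. Let $v_0,\dots,v_h$ be a uniformly random root-to-leaf path. Since $G$ is non-decreasing and $1$-Lipschitz in $\bar A$, replacing $\hat G$ by $G$ throughout lowers $g(S)$ by at most $k\eta=\varepsilon$. Thus
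$$g(S)\le\varepsilon+1-\mathbb E\Big[\frac1N\sum_{j=0}^{N-1}\ \prod_{t<h,\ t\equiv j\ (\mathrm{mod}\ N)}(1-z_{v_t})^\nu\Big].$$

Let $\xi_t=1$ if $v_{t+1}\in S$, and $\xi_t=1-z_{v_t}$ otherwise. The path meets $S$ at most once, so substituting $\xi_t$ for $1-z_{v_t}$ changes at most one of the $N$ products. By the AM-GM inequality and $\nu\le N$,
$$g(S)\le\varepsilon+\frac1N+1-\mathbb E\Big[\prod_{t<h}\xi_t\Big].$$

For $v$ of depth $i$, let $m_v\triangleq\mathbb E[\prod_{i\le t<h}\xi_t\mid v_i=v]$. We have $m_v=1$ at leaves. We also have $m_v=1$ for $v\in S$, since $S$ contains no proper descendant of $v$. By induction from the leaves, $m_v\ge1/2$ for all $v$, because
$$m_v\ge z_v+(1-z_v)^2\cdot\tfrac12=\tfrac12(1+z_v^2).$$
Taking $v$ to be the root proves the lemma. ∎

**Lemma 6.4.** *There is a $\zeta>0$, depending only on $\varepsilon$, such that every fixed set $S$ has $\Pr[f(S)\ne g(S)]\le2(N+1)n\,e^{-\zeta^2D}$.*

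*Proof.* For a node $c$, let $\bar g_{c,i}$ be the average of $g_w(S)$ over the nodes $w$ lying $i$ levels below $c$, whenever these nodes are internal. At each internal node, consider the at most $N+1$ vectors $(\mathbb 1[c\in S])_c$ and $(\bar g_{c,i})_c$ for $0\le i<N$, indexed by its children. Their entries lie in $[0,1]$ and do not depend on the marks.

By Hoeffding's inequality for sampling without replacement, a vector's average over the unmarked children is within $\zeta$ of its overall average, except with probability $2e^{-\zeta^2D}$. Suppose this holds for all these vectors. We show that $f_v(S)=g_v(S)$, by induction from the bottom.

At $v$, we have $|z-\bar z|\le\zeta$, so $|y-z|\le\zeta/\rho$. Next, $A$ and $B$ are averages of the values $g_w(S)$, or are both zero. Restricting to unmarked children one level at a time gives $|A-\bar A|\le N\zeta$, so $|A-B|\le N\zeta/\Delta$. For small enough $\zeta$ we get $d\le\beta$, and hence $\hat F=\hat G$. ∎

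*Proof of Theorem 1.3.* Fix the coins of an algorithm that makes at most $e^{\zeta^2D/2}$ queries, counting its output as a query. Its queries on $g$ do not depend on the marks. By Lemma 6.4 and a union bound, $f$ and $g$ agree on all of them with probability $1-o(1)$ as $D\to\infty$. In that case the algorithm has the same output on $f$, of value at most $1/2+2\varepsilon$ by Lemma 6.3.

Since $f\le1$, averaging gives a marking on which the algorithm's expected value is at most $1/2+2\varepsilon+o(1)$. The optimum is at least $1-3\varepsilon$ by Lemma 6.2. Finally, $D\ge(n/2)^{1/h}$, and $h$ depends only on $\varepsilon$. Rescaling $\varepsilon$ completes the proof. ∎

## 7 Summary and Open Questions

Nesting the approximate-or-separate method raises the approximation ratio for submodular interval scheduling from $1/4$ to $1-1/\sqrt3$, up to an arbitrarily small loss. For laminar instances it attains the optimal ratio of $1/2$.

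**General intervals.** Is $1/2$ achievable without laminarity? Our only loss relative to $1/2$ is in Lemma 3.7, which allows arbitrary sets of spared children and ignores the geometry of the line.

**Chordal graphs.** The $1/4$-approximation of [CQ23] covers all chordal graphs, whereas Lemma 5.1 is specific to the line. Improving the ratio for chordal graphs remains open.

## References

- [BD00] P. Berman, B. DasGupta. Multi-phase algorithms for throughput maximization for real-time scheduling. *J. Comb. Optim.*, 2000.
- [BGNS01] A. Bar-Noy, S. Guha, J. Naor, B. Schieber. Approximating the throughput of multiple machines in real-time scheduling. *SIAM J. Comput.*, 2001.
- [BNW25] N. Buchbinder, J. Naor, D. Wajc. Chasing submodular objectives, and submodular maximization via cutting planes. arXiv, 2025.
- [CCPV11] G. Calinescu, C. Chekuri, M. Pál, J. Vondrák. Maximizing a monotone submodular function subject to a matroid constraint. *SIAM J. Comput.*, 2011.
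- [CFLP00] R. Carr, L. Fleischer, V. Leung, C. Phillips. Strengthening integrality gaps for capacitated network design and covering problems. *SODA*, 2000.
- [COR06] J. Chuzhoy, R. Ostrovsky, Y. Rabani. Approximation algorithms for the job interval selection problem and related scheduling problems. *Math. Oper. Res.*, 2006.
- [CQ23] C. Chekuri, K. Quanrud. Independent sets in elimination graphs with a submodular objective. arXiv:2307.02022, 2023.
- [EJS05] T. Erlebach, K. Jansen, E. Seidel. Polynomial-time approximation schemes for geometric intersection graphs. *SIAM J. Comput.*, 2005.
- [Fel13] M. Feldman. *Maximization Problems with Submodular Objective Functions*. PhD thesis, Technion, 2013.
- [GKR00] N. Garg, G. Konjevod, R. Ravi. A polylogarithmic approximation algorithm for the group Steiner tree problem. *J. Algorithms*, 2000.
- [GL20] A. Gupta, R. Levin. The online submodular cover problem. *SODA*, 2020.
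- [GLS88] M. Grötschel, L. Lovász, A. Schrijver. *Geometric Algorithms and Combinatorial Optimization*. Springer, 1988.
- [HM85] D. Hochbaum, W. Maass. Approximation schemes for covering and packing problems in image processing and VLSI. *J. ACM*, 1985.
- [NW78] G. Nemhauser, L. Wolsey. Best algorithms for approximating the maximum of a submodular set function. *Math. Oper. Res.*, 1978.
- [RZ26] L. Rohwedder, R. Zenklusen. Strong and compact policies for submodular Markov decision processes via LP-based submodular orienteering. arXiv:2609.15539, 2026.
- [SA90] H. Sherali, W. Adams. A hierarchy of relaxations between the continuous and convex hull representations for zero-one programming problems. *SIAM J. Discrete Math.*, 1990.
- [Von07] J. Vondrák. *Submodularity in Combinatorial Optimization*. PhD thesis, Charles University, 2007.
- [Von13] J. Vondrák. Symmetry and approximability of submodular maximization problems. *SIAM J. Comput.*, 2013.
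- [Wol82] L. Wolsey. An analysis of the greedy algorithm for the submodular set covering problem. *Combinatorica*, 1982.
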